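\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Sharp bounds on magnetoresistance of single-electron transistor
with spin accumulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact range of the magnetoresistance ratio $\delta$ of a
single-electron transistor with a nonmagnetic island and two electrodes of
spin polarization $P$. Within the orthodox theory we prove that
$-2P(1-P)/[(1-P)^2+2\nu]\le\delta\le 2P^2/(1+P^2+\nu)$ at any bias, gate
voltage, and temperature, where $\nu$ is the dimensionless spin relaxation
rate. Both limits are approached at a vertex of the Coulomb blockade region:
the upper one in every device, and the lower one for strongly asymmetric
junctions. Thus $\delta$ never exceeds the Julliere value for a single
junction, while its negative dips can be of the first order in $P$.
\end{abstract}

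\maketitle

A current flowing through a metallic nanoparticle from a ferromagnetic
electrode polarizes the electron spins in the particle. The resulting
magnetoresistance has been studied in many works (see the review
\cite{Review}) and is used to measure spin lifetimes
\cite{Yakushiji,Bernand}. It is described by the ratio
$\delta=(I_p-I_a)/I_p$, where $I_p$ and $I_a$ are the currents for parallel
and antiparallel magnetizations. The natural reference is the Julliere value
$2P^2/(1+P^2)$ for a single junction between two ferromagnets with
polarization $P$ \cite{Julliere}.

Korotkov and Safarov \cite{KS} added spin accumulation to the orthodox theory
\cite{AL} of a single-electron transistor (SET) with a nonmagnetic island.
They found numerically that $\delta$ is enhanced at the Coulomb blockade
threshold and has dips, in which it can change sign. Closely related theories
were developed at the same time in Refs.\ \cite{BF,Brataas}. When the charging
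energy is negligible, the result is known in closed form \cite{KS,Brataas}:
\begin{equation}
\delta=\frac{P^2(1-\gamma^2)}{1-P^2\gamma^2+\nu},\qquad
\gamma=\frac{R_2-R_1}{R_\Sigma},\qquad
\nu=\frac{2e^2\rho v}{\tau}\,\frac{R_1R_2}{R_\Sigma}.
\label{ohmic}
\end{equation}
Here $R_{1,2}$ are the junction resistances, $R_\Sigma=R_1+R_2$, and $\rho$,
$v$, and $\tau$ are the density of states per spin, the volume, and the spin
relaxation time of the island. The half-metallic case at special voltages
\cite{Brataas} and the linear response \cite{BW} have also been solved, and
the theory has been extended to cotunneling \cite{Imamura,Martinek} and to
noncollinear magnetizations \cite{Wetzels,LK}. However, in the nonlinear
regime, where the peaks and dips occur, $\delta$ has been computed mostly for
particular sets of parameters. To our knowledge, it has not been established
how high the peaks and how deep the dips can be.

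In this letter we answer both questions for the model of Ref.\ \cite{KS} with
electrodes of equal polarization $0<P<1$ and any $0<\tau<\infty$. We prove
that whenever $I_p\ne0$,
\begin{equation}
-\frac{2P(1-P)}{(1-P)^2+2\nu}\;\le\;\delta\;\le\;\frac{2P^2}{1+P^2+\nu}.
\label{main}
\end{equation}
This holds for any bias $V$, background charge $Q_0$, temperature $T\ge0$,
capacitances $C_{1,2}$, and resistances $R_{1,2}$, with all charge states
taken into account. The right side is the supremum of $\delta$ over $V$,
$Q_0$, and $T$ for each device. The left side is the infimum when $R_2/R_1$ is
also varied at fixed $P$ and $\nu$. We first derive an exact identity for
$I_p-I_a$, then obtain the two inequalities from it, and finally show that
they cannot be improved.

Let us set $e=k_B=1$ and number the electrodes so that $V>0$. We call the
transition between the charge states $n-1$ and $n$ of the island the link $n$.
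Without spin accumulation, an electron entering through junction 1 on this
link gains the energy $x_n$, and an electron leaving through junction 2 gains
$z_n$, where
\begin{equation}
x_n=(C_2V-Q_0-n+1/2)/C_\Sigma,\qquad z_n=V-x_n,
\end{equation}
and $C_\Sigma=C_1+C_2$. Accumulation shifts the Fermi level of spin $s=\pm1$
by $sh$, so that the splitting is $\Delta E_F=2h$. There are four tunneling
channels $c=(i,s)$, with the rates of entering ($+$) and leaving ($-$)
\begin{equation}
\Gamma_c^\pm(n)=g_c\,f\big(\pm(x_n+t_c)\big),\qquad
f(y)=\frac{y}{1-e^{-y/T}}.
\label{rates}
\end{equation}
Here $t_{1s}=-sh$, $t_{2s}=-V-sh$, $g_{is}=g_i(1+sP_i)/2$, $g_i=1/R_i$,
$P_1=P$, and $P_2=\pm P$. The stationary probabilities of the charge states
satisfy
\begin{equation}
\sigma_n/\sigma_{n-1}=A_n/B_n,\qquad
A_n=\sum_c\Gamma_c^+(n),\qquad B_n=\sum_c\Gamma_c^-(n).
\label{stat}
\end{equation}
This ratio decreases with $n$ from infinity to zero, so $\sigma_n$ has a
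single peak and all sums below converge. The net flow into the island through
channel $c$ is $g_c\Phi(t_c)$, where
\begin{equation}
\Phi(t)=\sum_n\sigma_n\,[f(x_{n+1}+t)-f(-x_n-t)].
\end{equation}
The total inflows $J_s$ of the two spins obey $J_++J_-=0$, and $h$ is fixed by
the spin balance
\begin{equation}
J_+-J_-=\lambda h,\qquad \lambda=2\rho v/\tau=\nu(g_1+g_2).
\label{self}
\end{equation}

We will need a few properties of $f$. It satisfies $f(y)-f(-y)=y$, and
\begin{equation}
L(y)\equiv\frac{f'}{f}=\frac{1-\ell(w)}{2T},\qquad
f''=\frac{1}{2T}\,\frac{\ell(w)}{w}\,\frac{w^2}{\sinh^2w},
\label{fprop}
\end{equation}
where $w=y/2T$ and $\ell(w)=\coth w-1/w$ is the Langevin function. The latter
is odd, increasing, and concave for $w>0$. Hence $f$ is increasing and convex,
$\ln f$ is concave, and both $f''$ and $|L'|$ are even and decrease with
$|y|$. Also $\int f''dy=1$. Since $f'(y)+f'(-y)=1$ and $x_{n+1}<x_n$, we have
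$0<\Phi'\le1$.

Equation (\ref{self}) has exactly one solution, as was observed in the
examples of Ref.\ \cite{Brataas}. To prove this, raise only the spin-up Fermi
level. All ratios (\ref{stat}) decrease, and $\sigma$ moves to smaller $n$.
The spin-down inflow in a given state is unchanged and is a decreasing
function of $n$. So $J_-$ grows and $J_+=-J_-$ falls. Now lower only the
spin-down level. Then $\sigma$ moves to larger $n$, and $J_+$ falls again.
Thus the left side of Eq.\ (\ref{self}) is a nonincreasing continuous function
of $h$, and the root exists and is unique. At $T=0$ the rates $A_n$ and $B_n$
cannot vanish together, because $x_n+z_n>0$. The stationary distribution is
then still unique, and $\sigma$, $h$, and the current are continuous at $T=0$.
It is therefore enough to prove Eq.\ (\ref{main}) for $T>0$.

The current is positive and the splitting is smaller than the bias. Indeed, if
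$h\ge0$, then $J_+\ge0$ requires $\Phi(-h)>0$, and $J_-\le0$ requires
$\Phi(h-V)<0$. Both channels of junction 1 therefore carry positive current,
and
\begin{equation}
2|h|<V.
\label{hV}
\end{equation}
For $h<0$ the same argument applies with the spins interchanged.

For parallel magnetizations the solution is $h=0$, so $I_p$ equals the current
$I^0$ of the nonmagnetic SET. From now on the superscript $0$ refers to that
SET, and quantities without it refer to the antiparallel configuration; in
particular, $I=I_a$. Define
\begin{equation}
M(y)=\frac{f(y+h)-f(y-h)}{2},\qquad
K(y)=\frac{f(y+h)+f(y-h)}{2}-f(y).
\end{equation}
The function $K$ is even, and $M(y)+M(-y)=h$. After summation over spin, the
rates in junction $i$ along the bias and against it are
\begin{equation}
a_i=g_i[f(y)+K(y)-PM(y)],\qquad b_i=g_i[f(-y)+K(y)+PM(-y)],
\label{ab}
\end{equation}
with $y=x_n$ for $i=1$ and $y=z_n$ for $i=2$. Thus $a_i-b_i=g_i(y-Ph)$,
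$A_n=a_1+b_2$, and $B_n=a_2+b_1$. The current is $I=\sum_nI_n$, where
\begin{equation}
I_n=\sigma_{n-1}a_1-\sigma_nb_1=\sigma_na_2-\sigma_{n-1}b_2.
\end{equation}
By Eq.\ (\ref{rates}), junction $i$ contributes $PI_n-(1-P^2)m_{in}$ to
$J_+-J_-$ on the link $n$, where
\begin{align}
m_{1n}&=g_1[\sigma_{n-1}M(x_n)+\sigma_nM(-x_n)],\nonumber\\
m_{2n}&=g_2[\sigma_nM(z_n)+\sigma_{n-1}M(-z_n)].
\end{align}
The spin balance takes the form
\begin{equation}
2PI=(1-P^2)m+\lambda h,\qquad m=\sum_n(m_{1n}+m_{2n}).
\label{balance}
\end{equation}
Since $M$ has the sign of $h$ and $I>0$, we get $h>0$. Then $M$ is increasing
and
\begin{equation}
0\le K(y)\le\min[M(y),M(-y)]\le h/2.
\label{KM}
\end{equation}
We also have $\sum_nm_{1n}=g_1[\Phi(h)-\Phi(-h)]/2\le g_1h$, and similarly for
junction 2, so that
\begin{equation}
m\le(g_1+g_2)h.
\label{mh}
\end{equation}
All these relations keep their form if we exchange $1\leftrightarrow2$ and
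$x\leftrightarrow z$ and reverse the order of the charge states. We call this
symmetry the reflection.

The link currents have the following property:
\begin{equation}
I_n/\sigma_n\ \text{increases with }n,\qquad
I_n/\sigma_{n-1}\ \text{decreases with }n.
\label{mono}
\end{equation}
To see this, use Eqs.\ (\ref{rates}) and (\ref{stat}) to write
\[
\frac{I_n}{\sigma_n}=\frac{a_1a_2-b_1b_2}{A_n}
=\sum_{d}\Gamma_d^-\sum_c\frac{\Gamma_c^+}{A_n}\,\chi_{dc}.
\]
Here $d$ runs over the channels of junction 2,
$\chi_{dc}=1-e^{(t_d-t_c)/T}$ if $c$ belongs to junction 1, and $\chi_{dc}=0$
otherwise. By Eq.\ (\ref{hV}), $\chi_{dc}$ is nonnegative and nondecreasing in
$t_c$. For $t_c>t_{c'}$ the ratio $\Gamma_c^+/\Gamma_{c'}^+$ grows with $n$,
because $\ln f$ is concave. So the normalized weights $\Gamma_c^+/A_n$ move to
larger $t_c$, and the inner sum grows. The factor $\Gamma_d^-$ grows as well.
This gives the first statement, and the reflection gives the second. The same
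argument applies to the nonmagnetic SET.

We can now compare $I$ with $I^0$. The method is the standard comparison of
two Markov chains through the Poisson equation for one of them
\cite{Schweitzer}. Define the weights $\theta_n$ and the quantities $Y_n$,
$Z_n$ by
\begin{align}
Y_n&\equiv\theta_na_1^0-(1-\theta_n)b_2^0
=\frac{1}{\sigma^0_{n-1}}\sum_{j<n}(\sigma_j^0I^0-I_j^0),
\label{Y}\\
Z_n&\equiv(1-\theta_n)a_2^0-\theta_nb_1^0
=\frac{1}{\sigma^0_n}\sum_{j\le n}(I_j^0-\sigma_{j-1}^0I^0).
\label{Z}
\end{align}
The last equality in Eq.\ (\ref{Y}) fixes $\theta_n$. The last equality in
Eq.\ (\ref{Z}) then follows from $\sigma^0_{n-1}Y_n+\sigma^0_nZ_n=I^0_n$. Both
sums vanish when extended over all $j$, and by Eq.\ (\ref{mono}) their terms
change sign only once, from plus to minus. Hence
\begin{equation}
Y_n\ge0,\qquad Z_n\ge0,\qquad Y_{n+1}+Z_n=I^0.
\label{YZ}
\end{equation}
The two inequalities imply $0\le\theta_n\le1$. The reflection exchanges $Y$
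with $Z$ and $\theta$ with $1-\theta$.

Multiply the equality in Eq.\ (\ref{YZ}) by the antiparallel probability
$\sigma_n$, sum over $n$, and subtract $\sum_nI_n$. With Eq.\ (\ref{ab}) this
gives the exact identity
\begin{equation}
I^0-I=\sum_n\big[\theta_n(Pm_{1n}-q_{1n})+(1-\theta_n)(Pm_{2n}-q_{2n})\big],
\label{identity}
\end{equation}
where
\[
q_{1n}=g_1(\sigma_{n-1}-\sigma_n)K(x_n),\qquad
q_{2n}=g_2(\sigma_n-\sigma_{n-1})K(z_n).
\]
The terms $Pm_{in}$ describe the usual spin-valve reduction of the current.
The terms $q_{in}$ come from the splitting of the tunneling thresholds, which
is the mechanism of the dips identified in Ref.\ \cite{KS}.

The lower bound on $\delta$ follows quickly. By Eq.\ (\ref{KM}),
$|q_{in}|\le m_{in}$. Let $q$ be the sum of all positive $q_{in}$. Then
$q\le m$, and Eq.\ (\ref{identity}) gives $I-I^0\le(1-P)q$. Since $\sigma$ has
a single peak, its total rise and its total fall are each at most 1. Together
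with $K\le h/2$ this gives $q\le(g_1+g_2)h/2$, so Eq.\ (\ref{balance}) yields
$2PI\ge(1-P^2+2\nu)q$. Therefore
\[
I-I^0\le\frac{2P(1-P)}{1-P^2+2\nu}\,I,
\]
which is the left inequality in Eq.\ (\ref{main}).

For the upper bound we will prove that on every link
\begin{equation}
-\theta_nq_{1n}-(1-\theta_n)q_{2n}\le P[(1-\theta_n)m_{1n}+\theta_nm_{2n}].
\label{link}
\end{equation}
Then Eq.\ (\ref{identity}) gives $I^0-I\le Pm$, while Eqs.\ (\ref{balance})
and (\ref{mh}) give $2PI\ge(1-P^2+\nu)m$. Hence
$I^0/I\le(1+P^2+\nu)/(1-P^2+\nu)$, which is the right inequality in
Eq.\ (\ref{main}).

To prove Eq.\ (\ref{link}), fix a link and omit its index. Let
$k=\sigma_n/\sigma_{n-1}$ and $r=1/k$. The case $k=1$ is trivial, and by
reflection we may assume $k>1$. Choose the unit of time so that $g_1=1$ and
$g_2=g$, and put
\[
x'=x-Ph,\qquad z'=z-Ph,\qquad D=x-gz,\qquad D'=x'-gz'.
\]
Then $D'=A-B=(k-1)B>0$. Since also $x'+z'>0$ by Eq.\ (\ref{hV}), we have
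$x'>0$. Further, $m_{1n}\ge\sigma_{n-1}h$ and
$m_{2n}=g\sigma_{n-1}[h+(k-1)M(z)]$. So it is enough to show that
\begin{equation}
(k-1)[\theta K(x)-(1-\theta)gK(z)]\le Ph(1-\theta+g\theta)+P(k-1)g\theta M(z).
\label{link2}
\end{equation}
This requires an estimate of $K(x)$ and an estimate of $\theta$.

The first estimate is
\begin{equation}
K(x)\le(1+r)Ph/2.
\label{Kbound}
\end{equation}
We start from the representation
\begin{equation}
K(y)=\frac12\int_{-h}^h(h-|\xi|)f''(y+\xi)\,d\xi .
\label{tent}
\end{equation}
It is a convolution of two even functions that decrease away from zero, so $K$
decreases with $|y|$. Its integral is $h^2/2$, and therefore
\begin{equation}
K(y)\le h^2/4|y|.
\label{Kdecay}
\end{equation}
Two triangular kernels centered at $\pm h/2$ add up to at most $h/2$, so
$K(h/2)\le h/4$. Since $x>Ph$, this proves Eq.\ (\ref{Kbound}) for $P\ge1/2$.
For $P<1/2$ we use the spin balance, according to which
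$\sum_j[2PI_j-(1-P^2)m_{1j}]\ge0$. Either the part of this sum with $j\le n$
or the part with $j>n$ must be nonnegative.

Suppose it is the part with $j\le n$. We have
$I_n=\sigma_{n-1}(a_1-kb_1)\le\sigma_{n-1}x'$, and Eq.\ (\ref{mono}) then
gives $I_j\le\sigma_jrx'$ for $j<n$. Let
$S=\sum_{j<n}\sigma_j\ge\sigma_{n-1}$. Using $M(x_j)\ge M(x)\ge h/2$, we find
\begin{align*}
\sum_{j\le n}I_j&\le(\sigma_{n-1}+rS)x'\le(1+r)(\sigma_{n-1}+S)x'/2,\\
\sum_{j\le n}m_{1j}&\ge SM(x)+\sigma_{n-1}M(-x)\ge(\sigma_{n-1}+S)h/2.
\end{align*}
Hence $(1-P^2)h\le2P(1+r)(x-Ph)$, which implies $h\le2P(1+r)x$. Now
Eq.\ (\ref{Kbound}) follows from Eq.\ (\ref{Kdecay}).

Suppose instead that the part with $j>n$ is nonnegative. Then at least one of
its terms is nonnegative, and on that link $(1-P^2)M(x_j)\le2Pa_1$. This is
equivalent to $f(x_j+h)/f(x_j-h)\le(1+P)^2/(1-P)^2$. By concavity of $\ln f$
the same holds at $x>x_j$, that is,
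\begin{equation}
\int_{-h}^hL(x+\xi)\,d\xi\le4\,\mathrm{artanh}\,P.
\label{intL}
\end{equation}
We claim that $f''\le3L/7$ everywhere. Since $f''$ is even and $L$ decreases,
it suffices to take $w\ge0$. For $w\le2$, Eq.\ (\ref{fprop}) with
$\ell\le w/3$ and $\sinh^2w\ge w^2(1+w^2/3)$ gives
$L/f''\ge3(1+w^2/3)(1-w/3)$. The last expression decreases with $w$ and equals
$7/3$ at $w=2$. For $w\ge2$, the relation $\ell'=1-\ell^2-2\ell/w>0$ gives
$\ell/w\le1-\ell$, so $L/f''\ge1+w^2/3\ge7/3$. This proves the claim.

Because $x>0$, the sum $L(x+\xi)+L(x-\xi)$ increases with $\xi>0$, whereas
$h-\xi$ decreases. Chebyshev's integral inequality, applied to
Eq.\ (\ref{tent}) with $f''\le3L/7$, now gives
\[
K(x)\le\frac37\,\frac h4\int_{-h}^hL(x+\xi)\,d\xi
\le\frac{3h}{7}\,\mathrm{artanh}\,P\le\frac{3\ln3}{7}Ph<\frac{Ph}{2}.
\]
Here we used Eq.\ (\ref{intL}) and $P<1/2$. This completes the proof of
Eq.\ (\ref{Kbound}).

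The second estimate comes from the Ohmic limit on the current. Since
$I^0(1+1/g)=\Phi^0(0)-\Phi^0(-V)\le V$, Eq.\ (\ref{YZ}) gives
$Y\le I^0\le gV/(1+g)$. By Eq.\ (\ref{Y}) this means
\begin{equation}
\theta\le\bar\theta\equiv\frac{gH}{(1+g)u},\qquad
u=f(x)+gf(-z),\qquad H=V+(1+g)f(-z).
\label{thetabar}
\end{equation}
Note that $H\ge V$ and $H\ge V-(1+g)z=D$. Let
$E(\theta)=\theta-(1-\theta)g$. Using $f(y)-f(-y)=y$, we obtain
\begin{equation}
uE(\bar\theta)=g[f(z)-f(-x)],\qquad
u(1-\bar\theta+g\bar\theta)=f(-x)+\frac{D+g^2H}{1+g}.
\label{Ebar}
\end{equation}
We now verify Eq.\ (\ref{link2}) separately for $x\le z$ and for $x>z$.

Let $x\le z$. Then $z'\ge x'>gz'$, so $g<1$. Convexity of $f$ gives
$B\ge B'\equiv gf(z')+f(-x')$. Hence
\[
r\ge r'\equiv\frac{B'}{B'+D'}=\frac{gf(z')+f(-x')}{f(x')+gf(-z')}.
\]
Since $r'<1$ and $f(-x')\ge gf(-z')$, it follows that $gf(z')\le r'f(x')$.
Concavity of $\ln f$ gives $f(z)/f(x)\le f(z')/f(x')$, and so
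$g\le gf(z)/f(x)\le r$. By Eq.\ (\ref{Ebar}),
$E(\theta)\le E(\bar\theta)\le r$, that is,
\begin{equation}
(1-r)\theta\le\beta(1-\theta),\qquad \beta\equiv r+g,\qquad
\beta/2\le r\le\beta .
\label{thetar}
\end{equation}
In Eq.\ (\ref{link2}) drop the term with $K(z)$, and use Eq.\ (\ref{Kbound})
and $M(z)\ge h/2$. It remains to show that
$\theta(1+r)(1-\beta)\le2r(1-\theta)$. This is obvious for $\beta\ge1$. For
$\beta<1$ it follows from Eq.\ (\ref{thetar}) and the inequality
\[
2r(1-r)-(1+r)\beta(1-\beta)\ge0.
\]
The last inequality holds because its left side is concave in $r$, equals
$\beta^3/2$ at $r=\beta/2$, and equals $\beta(1-\beta)^2$ at $r=\beta$.

Let $x>z$. Then $x>|z|$ and $K(z)\ge K(x)$, so the left side of
Eq.\ (\ref{link2}) may be replaced by the larger quantity
$(k-1)E(\theta)K(x)$. The resulting inequality is linear in $\theta$ and true
at $\theta=0$. It is therefore enough to check it at $\theta=\bar\theta$.
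Multiply it by $u$, and use Eq.\ (\ref{Ebar}) and $gf(z)\le a_2+gPM(z)$. It
suffices to show that
\begin{equation}
X_1+X_2\le Ph\,\frac{D+g^2H}{1+g}+P(k-1)gM(z)\,\frac{gH}{1+g},
\label{X}
\end{equation}
where $X_1=(k-1)a_2K(x)$ and $X_2=P(k-1)gM(z)K(x)$. We have $a_2\le B<A$, and
also $a_2\le ga_1\le gA$ because $z<x$. Hence Eq.\ (\ref{Kbound}) gives
\begin{equation}
X_1\le\frac{PhD'}{2}\left(\frac{a_2}{B}+\frac{a_2}{A}\right)
\le PhD'\,\frac{1+\min(1,g)}{2}.
\label{X1}
\end{equation}
This does not exceed the first term on the right side of Eq.\ (\ref{X}). For
$g\le1$ the reason is that $0<D'\le D\le H$ and $(1+g)^2\le2(1+g^2)$. For
$g>1$ we have $D'=D+(g-1)Ph\le D+(g-1)H/2$, and therefore
\[
(1+g)D'\le D+[g+(g^2-1)/2]H\le D+g^2H.
\]
Next, $x>V/2>h$, so $K(x)\le h/4\le H/8$ by Eq.\ (\ref{Kdecay}). If $g\ge1/7$,
this shows that $X_2$ does not exceed the second term in Eq.\ (\ref{X}). If
$g<1/7$, we use instead $K(x)\le b_1\le B$ and $M\le h$, which give
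$X_2\le PhgD'$. Then $X_1+X_2\le5PhD/7<PhD/(1+g)$, and Eq.\ (\ref{X}) holds
again. This completes the proof of Eq.\ (\ref{link}), and hence of
Eq.\ (\ref{main}).

It remains to show that both bounds are sharp. Take $T=0$, so that
$f(y)=y_+\equiv\max(y,0)$. Consider the vertex of the Coulomb blockade region
at $V=e/C_\Sigma$, $Q_0=e(C_2-C_1)/2C_\Sigma$, where the energies
$y_1\equiv x_1$ and $y_2\equiv z_0$ both vanish. The bias and the gate control
these two energies independently. Let $y_1$, $y_2$, and $h$ be of order
$\eta\ll e^2/C_\Sigma$. Then only the states $n=0,\pm1$ are occupied, and
$\sigma_{\pm1}=O(\eta)$. Up to $O(\eta^2)$ we have $I^0=\sum_ig_i(y_i)_+$ and
\begin{align}
2I&=\sum_ig_i[(1+P)(y_i-h)_++(1-P)(y_i+h)_+],\nonumber\\
2\lambda h&=\sum_ig_i[(1+P)^2(y_i-h)_+-(1-P)^2(y_i+h)_+],
\label{vertex}
\end{align}
the second line being Eq.\ (\ref{balance}). Since $\lambda h-J_++J_-$
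increases with slope at least $\lambda$, the omitted terms change $h$ only by
$O(\eta^2)$. So Eqs.\ (\ref{vertex}) give the exact limit of $\delta$ as the
vertex is approached along a ray.

On the ray $y_1=y_2=y>0$ the solution is $h=2Py/(1+P^2+\nu)<y$, and
$\delta=Ph/y$. This is the upper bound in Eq.\ (\ref{main}), for any $R_1$ and
$R_2$. For $C_1=C_2$ this ray is the line $Q_0=0$, so the value of $\delta$ at
the blockade threshold on that line is the largest that the device can show.

On the ray $y_1=0$, $y_2=y>0$ the solution is
$h=4Pg_2y/[(1-P)^2g_1+2(1+P^2)g_2+2\lambda]<y$, and
\begin{equation}
\delta=-\frac{2P\,[(1-P)R_2-2PR_1]}{(1-P)^2R_2+2(1+P^2)R_1+2\nu R_\Sigma}.
\label{dip}
\end{equation}
As $R_2/R_1\to\infty$ this tends to the lower bound in Eq.\ (\ref{main}). By
continuity, every value between the two bounds also occurs at the given $P$
and $\nu$. Equation (\ref{dip}) shows in addition that a negative dip exists
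for any $\tau$ once $R_2/R_1>2P/(1-P)$. On this ray junction 1 is exactly at
its threshold, and the splitting opens it for minority electrons. The extra
current is linear in $h$, which is why the depth of the dip is linear in $P$.

As an illustration, take the values used in Ref.\ \cite{KS} for Co electrodes
and a Cu island: $P=0.3$, $\rho=9\times10^{21}$ eV$^{-1}$cm$^{-3}$, and
$\tau=10^{-8}$ s. For $v=(20\ \mathrm{nm})^3$, $R_1=100$ k$\Omega$, and
$R_2=5$ M$\Omega$ we get $\nu\simeq0.23$. The large-bias value (\ref{ohmic})
is then only $0.6\%$. The peak value is $14\%$, and the dip (\ref{dip})
reaches about $-42\%$, close to the bound of $-45\%$.

Equation (\ref{main}) can also be applied to data without knowing the
capacitances, the background charge, or the temperature. Any measured
$\delta>0$ implies $\nu\le2P^2/\delta-1-P^2$, which is a lower limit on
$\tau$. A value above $2P^2/(1+P^2)$ or below $-2P/(1-P)$ cannot be explained
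by this model with any $\tau$. It would indicate another mechanism, such as
the anisotropic magneto-Coulomb effect \cite{AMC}.

Our results rest on the assumptions of Ref.\ \cite{KS}: sequential tunneling,
a continuous spectrum, and fast energy relaxation in the island. To observe
the limiting values, the splitting $h$ near the vertex must remain large
compared with the temperature, the level spacing, and the tunnel broadening.
Cotunneling, which is important very close to the threshold \cite{Imamura}, is
not covered by the proof.

We have also assumed equal polarizations, but part of the argument is more
general. Put $p_1=P_1$ and $p_2=-P_2$, and choose the spin axis so that
$p_1+p_2\ge0$. Equation (\ref{identity}) holds with $p_im_{in}$ in place of
$Pm_{in}$, and the spin balance becomes
$(p_1+p_2)I=\sum_{i,n}(1-p_i^2)m_{in}+\lambda h$. From $|q_{in}|\le m_{in}$ we
get $-\sum(1-p_i)m_{in}\le I^0-I\le\sum(1+p_i)m_{in}$, and hence
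\[
\frac1\Lambda\le\frac{I}{I^0}\le\Lambda,\qquad
\Lambda=\frac{1+\min(p_1,p_2)}{1-\max(p_1,p_2)}.
\]
This bounds the current in each configuration. We have not determined the
exact range of $\delta$ for $|P_1|\ne|P_2|$.

In conclusion, we have found the exact range of the magnetoresistance caused
by spin accumulation in an orthodox SET with equally polarized electrodes.
Single-electron charging can raise $\delta$ up to the single-junction Julliere
value but no further, and can lower it to $-2P/(1-P)$. Spin relaxation narrows
this interval through the single parameter $\nu$, according to
Eq.\ (\ref{main}).

\end{document}
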